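\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\wC}{\widetilde{\mathbb C^\times}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\V}{\mathrm{V}}
\allowdisplaybreaks

\title{Bilinear Equations and Analytic Continuation\\ for the Tau Functions of $q$-Painlev\'e VI and V Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

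\begin{document}
\maketitle

\begin{abstract}
We prove the bilinear equations conjectured by Jimbo, Nagoya and Sakai for the $q$-Nekrasov series of the $q$-Painlev\'e VI equation, and those conjectured by Matsuhira and Nagoya for the $q$-Painlev\'e V equation. No convergence is assumed. We show that the series converge and that, after multiplication by explicit double $q$-Pochhammer symbols, they are holomorphic on the universal cover of $\C^\times$. In the $q$-Painlev\'e VI case the radius of convergence and the orders of the poles are optimal. These results are the rank two case of theorems valid in every rank, with fundamental matter and a Chern--Simons term.
\end{abstract}

\section{Introduction}

The $q$-Painlev\'e equations form the multiplicative part of Sakai's classification \cite{S}. In the differential case, Gamayun, Iorgov and Lisovyy \cite{GIL} found that the tau function of the sixth Painlev\'e equation is a Fourier series of Nekrasov functions. A $q$-analog was proposed in \cite{BS} for the $q$-Painlev\'e $\mathrm{III}_3$ equation. Jimbo, Nagoya and Sakai \cite{JNS} gave one for the $q$-Painlev\'e VI equation \cite{JS}, and Matsuhira and Nagoya \cite{MN} degenerated it to the $q$-Painlev\'e V and III equations.

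Two problems were left open in \cite{JNS,MN}. First, the three-term bilinear equations for $q$-$\mathrm{P_{VI}}$ and $q$-$\mathrm{P_V}$ were only conjectured. Second, the formulas for the solutions rest on the assumption that a series solution of the linear problem converges. In this paper we prove both conjectures, and we obtain the solutions without that assumption and for all $t$. In particular, the instanton sum of $q$-$\mathrm{P_{VI}}$ becomes an entire function of $t$ when multiplied by
\[
(q^{1-2\theta_1}t;q,q)_\infty\,(q^{1-2\theta_t}t;q,q)_\infty ,
\]
and for generic parameters no factor of this product can be omitted. The main statements are Theorems \ref{thm:VI} and \ref{thm:V}. They follow from Theorems \ref{thm:an} and \ref{thm:bil}, which hold in arbitrary rank.

We consider the following two systems for functions $y(t)$, $z(t)$.

\noindent(i) the $q$-Painlev\'e VI equation:
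\begin{equation}\label{PVI}
\frac{y\ov y}{a_3a_4}=\frac{(\ov z-b_1t)(\ov z-b_2t)}{(\ov z-b_3)(\ov z-b_4)},\qquad
\frac{z\ov z}{b_3b_4}=\frac{(y-a_1t)(y-a_2t)}{(y-a_3)(y-a_4)}.
\end{equation}
(ii) the $q$-Painlev\'e V equation:
\begin{equation}\label{PV}
\frac{y\ov y}{a_3a_4}=-\frac{(\ov z-b_1t)(\ov z-b_2t)}{\ov z-b_3},\qquad
\frac{z\ov z}{b_3}=-\frac{(y-a_1t)(y-a_2t)}{a_4(y-a_3)}.
\end{equation}

The closest earlier work on the conjectures is that of Stoyan \cite{St}, who proposed blowup relations for four flavours and deduced bilinear equations for $q$-$\mathrm{P_{VI}}$ from them; see also \cite{KW}. For $q$-$\mathrm{P_{III_3}}$ the bilinear equations were proved from the Nakajima--Yoshioka relations in \cite{BS1}, convergence was proved in \cite{BS}, and a Fredholm determinant was given in \cite{G}. Desiraju and Roffelsen \cite{DR} recently constructed a tau function of $q$-$\mathrm{P_{VI}}$ as a Fredholm determinant; they leave its relation to the series of \cite{JNS} open and list the bilinear equations as conjectural. Convergence of Nekrasov functions is studied in \cite{FM} for other values of the equivariant parameters, and in \cite{ABT,LF} in four dimensions.

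Our method uses neither a linear problem nor blowup relations. We write the tau function as a sum over Maya diagrams, as in \cite{NO}, with weights given by Cauchy determinants, as in \cite{GL}. The idea that Hankel determinants govern these series comes from Mironov, Morozov and Zakirova \cite{MM,MMZ}, who treat the special parameters at which there is a finite matrix model. We show that, for all parameters, each bilinear equation splits into finite sums, each of which is a coefficient of a Desnanot--Jacobi identity. Without matter this gives the $q$-Toda equations conjectured in \cite{BGM}. Hirota equations for theories without matter also occur in \cite{NT} and in the recent preprint \cite{GM}, and we claim no priority for that special case. We do not discuss which solutions of \eqref{PVI} and \eqref{PV} lie outside the families constructed here.

The paper is organized as follows. Section \ref{s2} recalls the conjectures. Sections \ref{s3}--\ref{s5} treat arbitrary rank: the sum over Maya diagrams, its analytic continuation, and the bilinear equations. Sections \ref{s6} and \ref{s7} specialize to $q$-$\mathrm{P_{VI}}$ and $q$-$\mathrm{P_V}$.

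\medskip
{\it Notations.} Let $0<|q|<1$. Complex powers of $q$, $1-q$, $q-1$ and $(q;q)_\infty$ are defined by fixed logarithms. The variable $t$ lies in the universal cover $\wC$ of $\C^\times$, and $q^ut$ is the point with logarithm $u\log q+\log t$. We write $\ov f(t)=f(qt)$, $\ul f(t)=f(t/q)$ and
\begin{gather*}
(a;q)_\infty=\prod_{j\ge0}(1-aq^j),\qquad (a;q,q)_\infty=\prod_{i,j\ge0}(1-aq^{i+j}),\qquad (a,b;q,q)_\infty=(a;q,q)_\infty(b;q,q)_\infty,\\
G_q(1+u)=\frac{(q^{1+u};q,q)_\infty}{(q;q,q)_\infty}(q;q)_\infty^{u}(1-q)^{-u(u-1)/2}.
\end{gather*}
The set of partitions is $\Y$, and $\lambda'$ is the conjugate of $\lambda$. The Nekrasov factor is
\[
N_{\lambda,\mu}(u)=\prod_{(i,j)\in\lambda}\bigl(1-q^{i+j-1-\lambda'_j-\mu_i}u\bigr)\prod_{(i,j)\in\mu}\bigl(1-q^{\mu'_j+\lambda_i-i-j+1}u\bigr).
\]
Reversing each column of $\lambda$ gives
\begin{equation}\label{Nempty}
N_{\lambda,\varnothing}(u)=\prod_{(i,j)\in\lambda}(1-q^{j-i}u),\qquad N_{\varnothing,\lambda}(u)=\prod_{(i,j)\in\lambda}(1-q^{i-j}u).
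\end{equation}

\section{Conjectures on $q$-$\mathrm{P_{VI}}$ and $q$-$\mathrm{P_V}$ from \cite{JNS,MN}}\label{s2}

This section fixes the tau functions and states the equations to be proved. Let $s\in\C^\times$ and $q^{2\sigma}\notin q^\Z$. For $\bullet=\VI,\V$ put
\[
\tau^\bullet=\sum_{n\in\Z}s^nt^{(\sigma+n)^2-\theta_t^2-\theta_0^2}\,C_\bullet[\sigma+n]\,Z_\bullet[\sigma+n,t],
\]
where, with $\varepsilon,\varepsilon'$ running over $\pm$,
\begin{align*}
C_\VI[\sigma]&=\frac{\prod_{\varepsilon,\varepsilon'}G_q(1+\varepsilon\theta_\infty-\theta_1+\varepsilon'\sigma)\,G_q(1+\varepsilon\sigma-\theta_t+\varepsilon'\theta_0)}{G_q(1+2\sigma)G_q(1-2\sigma)},\\
Z_\VI[\sigma,t]&=\sum_{\lambda_\pm\in\Y}t^{|\lambda_+|+|\lambda_-|}\prod_{\varepsilon,\varepsilon'}\frac{N_{\varnothing,\lambda_{\varepsilon'}}(q^{\varepsilon\theta_\infty-\theta_1-\varepsilon'\sigma})\,N_{\lambda_\varepsilon,\varnothing}(q^{\varepsilon\sigma-\theta_t-\varepsilon'\theta_0})}{N_{\lambda_\varepsilon,\lambda_{\varepsilon'}}(q^{(\varepsilon-\varepsilon')\sigma})},\\
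C_\V[\sigma]&=(q-1)^{-\sigma^2}\prod_\varepsilon\frac{G_q(1-\theta_*+\varepsilon\sigma)}{G_q(1+2\varepsilon\sigma)}\prod_{\varepsilon,\varepsilon'}G_q(1+\varepsilon\sigma-\theta_t+\varepsilon'\theta_0),\\
Z_\V[\sigma,t]&=\sum_{\lambda_\pm\in\Y}t^{|\lambda_+|+|\lambda_-|}\prod_\varepsilon\Bigl(N_{\varnothing,\lambda_\varepsilon}(q^{-\theta_*-\varepsilon\sigma})\prod_{(i,j)\in\lambda_\varepsilon}(-q^{i-j-\varepsilon\sigma})\Bigr)\prod_{\varepsilon,\varepsilon'}\frac{N_{\lambda_\varepsilon,\varnothing}(q^{\varepsilon\sigma-\theta_t-\varepsilon'\theta_0})}{N_{\lambda_\varepsilon,\lambda_{\varepsilon'}}(q^{(\varepsilon-\varepsilon')\sigma})}.
\end{align*}
Below we display only the arguments that are shifted. The upper sign belongs to the first index.

\begin{Conjecture}[\cite{JNS}]\label{cVI}
The functions
\[
\tau_{1,2}=\tau^\VI(\theta_\infty\pm\half),\quad \tau_{3,4}=\tau^\VI(\theta_0\pm\half,\sigma\pm\half),\quad \tau_{5,6}=\tau^\VI(\theta_1\mp\half),\quad \tau_{7,8}=\tau^\VI(\theta_t\mp\half,\sigma\pm\half)
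\]
satisfy
\begin{gather}
\tau_1\tau_2-q^{-2\theta_1}t\,\tau_3\tau_4-(1-q^{-2\theta_1}t)\tau_5\tau_6=0,\label{6a}\\
\tau_1\tau_2-t\,\tau_3\tau_4-(1-q^{-2\theta_t}t)\ul{\tau_5}\,\ov{\tau_6}=0,\label{6b}\\
\tau_1\tau_2-\tau_3\tau_4+(1-q^{-2\theta_1}t)q^{2\theta_t}\ul{\tau_7}\,\ov{\tau_8}=0,\label{6c}\\
\tau_1\tau_2-q^{2\theta_t}\tau_3\tau_4+(1-q^{-2\theta_t}t)q^{2\theta_t}\tau_7\tau_8=0,\label{6d}\\
\ul{\tau_5}\tau_6+q^{-\theta_1-\theta_\infty+\theta_t-1/2}t\,\ul{\tau_7}\tau_8-\ul{\tau_1}\tau_2=0,\label{6e}\\
\ul{\tau_5}\tau_6+q^{-\theta_1+\theta_\infty+\theta_t-1/2}t\,\ul{\tau_7}\tau_8-\tau_1\ul{\tau_2}=0,\label{6f}\\
\ul{\tau_5}\tau_6+q^{\theta_0+2\theta_t}\ul{\tau_7}\tau_8-q^{\theta_t}\ul{\tau_3}\tau_4=0,\label{6g}\\
\ul{\tau_5}\tau_6+q^{-\theta_0+2\theta_t}\ul{\tau_7}\tau_8-q^{\theta_t}\tau_3\ul{\tau_4}=0.\label{6h}
\end{gather}
\end{Conjecture}

\begin{Conjecture}[\cite{MN}]\label{cV}
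Put $\rho=(q-1)^{1/2}$. The functions
\[
\tau_{1,2}=\tau^\V(\theta_*\mp\half,q^{\mp1/2}t),\qquad \tau_{3,4}=\tau^\V(\theta_0\pm\half,\sigma\pm\half),\qquad \tau_{5,6}=\tau^\V(\theta_t\mp\half,\sigma\pm\half)
\]
satisfy
\begin{gather}
\tau_1\tau_2-q^{-\theta_*}\rho t\,\tau_3\tau_4-(1-q^{-\theta_*}t)\ov{\tau_1}\,\ul{\tau_2}=0,\label{5a}\\
\rho^{-1}\tau_1\tau_2-\tau_3\tau_4+(1-q^{-\theta_*}t)q^{2\theta_t}\ul{\tau_5}\,\ov{\tau_6}=0,\label{5b}\\
\rho^{-1}\tau_1\tau_2-q^{2\theta_t}\tau_3\tau_4+q^{2\theta_t}\tau_5\tau_6=0,\label{5c}\\
\tau_1\ul{\tau_2}+q^{\theta_t-1/2}\rho t\,\ul{\tau_5}\tau_6-\ul{\tau_1}\tau_2=0,\label{5d}\\
\rho^{-1}\tau_1\ul{\tau_2}+q^{\theta_0+2\theta_t}\ul{\tau_5}\tau_6-q^{\theta_t}\ul{\tau_3}\tau_4=0,\label{5e}\\
\rho^{-1}\tau_1\ul{\tau_2}+q^{-\theta_0+2\theta_t}\ul{\tau_5}\tau_6-q^{\theta_t}\tau_3\ul{\tau_4}=0.\label{5f}
\end{gather}
\end{Conjecture}

\section{From partitions to Maya diagrams}\label{s3}

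In this section we introduce the tau function of rank $r\ge1$ and rewrite its terms. The data are a Chern--Simons level $k\in\Z$, masses $\alpha,\beta\in\C^r$, and $s\in(\C^\times)^r$, $\sigma\in\C^r$ with $q^{\sigma_a-\sigma_b}\notin q^\Z$ for $a\ne b$. A zero mass stands for an absent flavour. Let $m_\alpha$, $m_\beta$ be the numbers of non-zero $\alpha_\nu$, $\beta_\nu$. We always assume
\begin{equation}\label{adm}
m_\alpha-r\le k\le r-m_\beta .
\end{equation}
All indices $a,b,\nu$ run from $1$ to $r$. For $d\in\Z$ define
\[
T_d(\alpha,\beta\,|\,\sigma,t)=\sum_{n\in\Z^r,\ \sum n_a=d}s^nF(\alpha,\beta\,|\,\sigma+n,t),
\]
with $s^n=\prod s_a^{n_a}$ and
\begin{align*}
F(\alpha,\beta\,|\,\sigma,t)&=t^{\sum\sigma_a^2/2}\,q^{k\sum\sigma_a^3/6}\,\frac{\prod_{a,\nu}(q^{1-\sigma_a}\alpha_\nu,\,q^{1+\sigma_a}\beta_\nu;q,q)_\infty}{\prod_{a,b}(q^{1+\sigma_a-\sigma_b};q,q)_\infty}\,Z(\sigma,t),\\
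Z(\sigma,t)&=\sum_{\lambda\in\Y^r}t^{\sum|\lambda_a|}\,\frac{\prod_a\prod_{\square\in\lambda_a}M(x_\square)}{\prod_{a,b}N_{\lambda_a,\lambda_b}(q^{\sigma_a-\sigma_b})},\qquad M(x)=x^k\prod_\nu(1-\alpha_\nu/x)(1-\beta_\nu x).
\end{align*}
Here $x_\square=q^{\sigma_a+j-i}$ for $\square=(i,j)\in\lambda_a$. Directly from the definition, if $\sum\sigma_a=0$ and $\mathbf 1=(1,\dots,1)$, then
\begin{equation}\label{transl}
F(q^c\alpha,q^{-c}\beta\,|\,\sigma+c\mathbf 1,t)=t^{rc^2/2}q^{krc^3/6}F(\alpha,\beta\,|\,\sigma,q^{kc}t).
\end{equation}

Let $X$ be the set of points $x=q^\xi$ with $\xi\in\sigma_a+\frac12+\Z$ for some $a$. Each $x\in X$ determines $a$ and $\xi$. Let $S_0\subset X$ be the set of points with $\xi-\sigma_a<0$. A \emph{Maya diagram} is a subset $S\subset X$ that differs from $S_0$ by a finite set. Its charge is $|S\setminus S_0|-|S_0\setminus S|$, and we write $S^c=X\setminus S$. The usual bijection
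\[
(n,\lambda)\longmapsto S=\bigl\{q^{\sigma_a+n_a+\lambda_{a,i}-i+1/2}\ \big|\ 1\le a\le r,\ i\ge1\bigr\}
\]
labels the terms of $T_d$ by the Maya diagrams of charge $d$. Write the term labelled by $S$ as $W(S)/D(S)$, where $D(S)$ consists of the two products over $(a,b)$ and $W(S)$ of all other factors. For $P,Q\subset X$ put
\[
\br PQ=\prod_{x\in P,\ y\in Q,\ x\ne y}(1-y/x).
\]
This product converges absolutely and is non-zero if $P$ is bounded away from $0$ and $Q$ is bounded. We call the masses \emph{non-special} if $q^{-\sigma_a}\alpha_\nu,\ q^{\sigma_a}\beta_\nu\notin q^\Z$ for all $a,\nu$.

\begin{Proposition}\label{prop:maya}
We have $D(S)=\br S{S^c}$. For non-special masses and $x=q^\xi\notin S$ we have
\begin{equation}\label{mult}
W(S\cup\{x\})=w(x)W(S),\qquad w(x)=s_a\,t^\xi\,q^{k(\xi^2/2+1/24)}\prod_\nu\frac{(q^{1/2}\alpha_\nu/x;q)_\infty}{(q^{1/2}\beta_\nu x;q)_\infty}.
\end{equation}
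\end{Proposition}

\begin{proof}
For a partition $\lambda$, the numbers $\lambda_i-i$ $(i\ge1)$ and $j-1-\lambda'_j$ $(j\ge1)$ run through $\Z$ exactly once. So the first assertion follows from the well-known identity
\begin{equation}\label{Nprod}
\prod_{i,j\ge1}\bigl(1-q^{i+j-1-\lambda'_j-\mu_i}u\bigr)=(qu;q,q)_\infty N_{\lambda,\mu}(u),
\end{equation}
whose proof we recall. The factors with $(i,j)\in\lambda$ form the first product in $N_{\lambda,\mu}(u)$. It remains to show that, as formal Laurent series in $q$,
\[
\sum_{(i,j)\notin\lambda}q^{i+j-1-\lambda'_j-\mu_i}=\sum_{i,j\ge1}q^{i+j-1}+\sum_{(i,j)\in\mu}q^{\mu'_j+\lambda_i-i-j+1}.
\]
This is clear for $\mu=\varnothing$. When a box $(i_0,j_0)$ is added to $\mu$, the two sides increase by $q^{i_0-j_0}(1-q)$ times
\[
\sum_{j>\lambda_{i_0}}q^{j-1-\lambda'_j}\qquad\text{and}\qquad\sum_{m>\lambda_{i_0}-i_0}q^m-\sum_{i<i_0}q^{\lambda_i-i},
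\]
respectively. These agree by the first sentence of the proof.

For \eqref{mult}, it suffices to compare $W$ with the function that has the same value at $S_0$ and obeys \eqref{mult}. We do so along two kinds of moves, which connect all Maya diagrams. If all $\lambda_a$ are empty, raising $n_a$ by one adds the point $x=q^{\sigma_a+n_a+1/2}$. It multiplies $W$ by $w(x)$, because $(u;q,q)_\infty=(u;q)_\infty(qu;q,q)_\infty$. Adding a box $(i,j)$ to $\lambda_a$ moves a point from $q^{-1/2}x$ to $q^{1/2}x$, where $x=q^{\sigma_a+n_a+j-i}$. It multiplies $W$ by $tM(x)=w(q^{1/2}x)/w(q^{-1/2}x)$.
\end{proof}

\section{From formal series to holomorphic functions}\label{s4}

In this section we prove convergence and continue the series in $t$. Since $T_d$ is $s_1^d$ times $T_0$ at $\sigma+(d,0,\dots,0)$, it is enough to treat $T_0$. By \eqref{adm}, the rational function
\[
\varrho(x)=\frac{qM(x)}{\prod_b(1-q^{\sigma_b}/x)(1-q^{-\sigma_b}x)}
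\]
is regular at $0$ and $\infty$. Put $c_+=\varrho(0)$ and $c_-=\varrho(\infty)$. Explicitly,
\[
c_+=(-1)^{k}q^{1-\sum\sigma_a}\prod_{\alpha_\nu\ne0}\alpha_\nu\ \ \text{if }k=m_\alpha-r,\qquad
c_-=(-1)^{k}q^{1+\sum\sigma_a}\prod_{\beta_\nu\ne0}\beta_\nu\ \ \text{if }k=r-m_\beta,
\]
and $c_\pm=0$ when the corresponding inequality in \eqref{adm} is strict.

\begin{Theorem}\label{thm:an}
Put $R=1/\max(|c_+|,|c_-|)\in(0,\infty]$ and $\Pi(t)=(c_+t,c_-t;q,q)_\infty$.
\begin{enumerate}
\item The sums over $(n,\lambda)$ and over $\lambda$ that define $T_0$ and $Z$ converge absolutely and locally uniformly for $|t|<R$.
\item $\Pi T_0$ extends to a holomorphic function on $\wC$, and $\Pi Z$ extends to an entire function of $t$. Both are also holomorphic in $s$, $\sigma$ and the non-zero masses.
\end{enumerate}
\end{Theorem}

\begin{proof}
Until the last step the masses are non-special. All estimates are locally uniform in $s$, $\sigma$ and the non-zero masses.

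\emph{Step 1: expansion.} Let $S=(S_0\setminus H)\cup P$ with finite sets $P\subset S_0^c$ and $H\subset S_0$. Put $I=S_0\setminus H$ and $U=S_0^c\setminus P$. By Proposition \ref{prop:maya},
\[
\frac{D(S_0)}{D(S)}=\frac{\br IP\br HU\br HP}{\br IH\br PU\br PH}.
\]
Together with \eqref{mult} this gives
\begin{equation}\label{PH}
\frac{W(S)}{D(S)}=\frac{W(S_0)}{D(S_0)}\,Q(P,H)\prod_{p\in P}A(p)\prod_{h\in H}B(h),
\end{equation}
where
\[
A(p)=p\,w(p)\frac{\br{S_0}p}{\br p{S_0^c}},\qquad B(h)=\frac1{h\,w(h)}\frac{\br h{S_0^c}}{\br{S_0}h},\qquad Q(P,H)=\frac{\prod_Hh}{\prod_Pp}\cdot\frac{\br PP\br HH}{\br PH\br HP}.
\]
If $|P|=|H|=m$, Cauchy's determinant formula gives $Q(P,H)=(-1)^m\Phi_m$, where
\[
\Phi_m=\Bigl(\det\frac1{1-p_i/h_j}\Bigr)^2,\qquad 1\le i,j\le m.
\]
Hence
\begin{equation}\label{Fred}
T_0=\frac{W(S_0)}{D(S_0)}\sum_{m\ge0}\frac{(-1)^m}{m!^2}\sum_{p_1,\dots,p_m\in S_0^c}\ \sum_{h_1,\dots,h_m\in S_0}\Phi_m\prod_{i=1}^mA(p_i)B(h_i).
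\end{equation}
The products defining $A$ and $B$ telescope, and we obtain
\begin{equation}\label{rec}
A(qp)=t\,\varrho(q^{1/2}p)\,A(p),\qquad B(h/q)=t\,\varrho(q^{-1/2}h)\,B(h).
\end{equation}

\emph{Step 2: convergence.} For small $\delta>0$ the sets
\[
\Omega_+=S_0^c\cup\{|p|\le\delta\},\qquad\Omega_-=S_0\cup\{1/\delta\le|h|\le\infty\}
\]
are disjoint and compact in the Riemann sphere. So $|1-p/h|^{-1}\le K$ on $\Omega_+\times\Omega_-$ for some $K$. Hadamard's inequality gives $|\Phi_m|\le m^mK^{2m}$ there. By \eqref{rec} and the ratio test, $\sum|A(p)|$ converges for $|c_+t|<1$, and $\sum|B(h)|$ for $|c_-t|<1$. Since $\sum_mm^mC^m/m!^2<\infty$ for every $C$, the series \eqref{Fred} converges absolutely for $|t|<R$.

\emph{Step 3: continuation.} Consider the functional $\varphi\mapsto\sum_pA(p)\varphi(p)$ on functions that are continuous on $\Omega_+$ and holomorphic in $|p|<\delta$. If $c_+=0$, it is integration against a finite measure depending holomorphically on $t\in\wC$. Suppose $c_+\ne0$. After decreasing $\delta$, the function $\psi(p)=\prod_{j\ge0}c_+/\varrho(q^{j+1/2}p)$ is holomorphic and non-zero near the disc $|p|\le\delta$. On the $a$-th progression of $S_0^c$ choose a point $p^{(a)}$ with $|p^{(a)}|\le\delta/2$. By \eqref{rec}, $A/\psi$ is geometric with ratio $c_+t$ along $q^jp^{(a)}$, $j\ge0$. Expanding $\psi\varphi$ at $0$, we get for $|c_+t|<1$
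\[
\sum_{j\ge0}A(q^jp^{(a)})\varphi(q^jp^{(a)})=\frac{A(p^{(a)})}{\psi(p^{(a)})}\sum_{l\ge0}\frac{(p^{(a)})^l}{1-q^lc_+t}\oint_{|p|=\delta}\frac{\psi(p)\varphi(p)}{p^{l+1}}\frac{dp}{2\pi i}.
\]
The right side converges whenever $c_+t\notin q^{\Z_{\le0}}$, and only finitely many points of $S_0^c$ have been left out. Thus the functional is integration against a measure on $\Omega_+$ that is meromorphic in $t\in\wC$ for the total variation norm. Its poles are simple and lie over $c_+t=q^{-l}$, $l\ge0$. The residue at such a pole depends only on the Taylor coefficients of $\varphi$ at $0$ of degree at most $l$. The same statements hold for $B$, with $c_-$ and the coordinate $1/h$. The bound of Step 2 now shows that \eqref{Fred}, written with these measures, converges locally uniformly away from the poles.

\emph{Step 4: orders of the poles.} Near a point over $c_+t=q^{-l}$, split the measure into its polar and regular parts, and expand the $m$-th term of \eqref{Fred}. Suppose the polar part acts on $j$ of the variables $p_i$. In these variables $\Phi_m$ is divisible by the square of the Vandermonde determinant. So each monomial of its Taylor series at $0$ has total degree at least $j(j-1)$. The residues annihilate every monomial of total degree greater than $jl$. Hence only $j\le l+1$ contributes. The same argument applies to the $h_i$, and the two bounds add if the poles coincide. Since $(c_\pm t;q,q)_\infty$ vanishes to order $l+1$ at $c_\pm t=q^{-l}$, each term of \eqref{Fred} becomes holomorphic after multiplication by $\Pi$. By the maximum principle, the resulting series converges locally uniformly on all of $\wC$.

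The function $\Pi Z\cdot W(S_0)/D(S_0)$ is the mean of $\Pi T_0$ over the torus $|s_a|=1$. So $\Pi Z$ is holomorphic on $\wC$. It is a convergent power series near $t=0$, and therefore entire.

\emph{Step 5: special masses.} Every term of $T_0$ and of $Z$ is an entire function of the masses. Let each non-zero mass run over a small circle around its given value. On this torus the masses are non-special. Cauchy's formula, applied term by term, carries (1) to the inside of the torus. Applied to $\Pi T_0$ and $\Pi Z$ for small $t$, it expresses them by integrals that are holomorphic for all $t$. This gives (2).
\end{proof}

With all $2r$ flavours present, the theorem cannot be improved.

\begin{Proposition}\label{prop:sharp}
Let $k=0$ and fix $\sigma$. For $(\alpha,\beta)$ outside a countable union of proper analytic subsets of $(\C^\times)^{2r}$, the function $Z$ has a pole of order exactly $l+1$ at $t=q^{-l}/c_\pm$ for every $l\ge0$. In particular its radius of convergence is $R$.
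\end{Proposition}

\begin{proof}
We may assume $c_+/c_-\notin q^\Z$. The value of $\Pi Z$ at $t=q^{-l}/c_\pm$ is holomorphic in the masses, so it suffices to find one point where it is non-zero. Take $\alpha_a=q^{\sigma_a}$ and $\beta_a=q^{-\sigma_a}$ for $a\ge2$. Then $M(q^{\sigma_a})=0$, so only $\lambda_2=\dots=\lambda_r=\varnothing$ contributes. By \eqref{Nempty}, these $2r-2$ flavours cancel the factors $N_{\lambda_1,\varnothing}N_{\varnothing,\lambda_1}$. Put $u=q^{-\sigma_1}\alpha_1$ and $u'=q^{\sigma_1}\beta_1$, so that $c_+=qu$ and $c_-=qu'$. With $h_\square$ the hook length,
\[
Z=\sum_{\lambda\in\Y}t^{|\lambda|}\prod_{\square=(i,j)\in\lambda}\frac{(1-uq^{i-j})(1-u'q^{j-i})}{(1-q^{-h_\square})(1-q^{h_\square})}.
\]
Under the specialization $p_n=(1-u'^n)/(1-q^n)$ of the power sums, the Schur function $s_\lambda$ equals $q^{\sum(i-1)\lambda_i}\prod(1-u'q^{j-i})/(1-q^{h_\square})$ \cite[I.3, Example 3]{Mac}. We use this twice, the second time with $(u,q^{-1})$ in place of $(u',q)$. The Cauchy identity then gives
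\[
Z=\exp\sum_{n\ge1}\frac{t^n}n\frac{(1-u^n)(1-u'^n)}{(1-q^{-n})(1-q^n)}=\frac{(qt,quu't;q,q)_\infty}{\Pi(t)}.
\]
For generic $u,u'$ the numerator is non-zero at all the points $q^{-l}/c_\pm$.
\end{proof}

The individual terms of $T_d$ have poles at $\sigma_a=\sigma_b$. In rank two we record that these poles cancel if $s$ degenerates at the same time.

\begin{Proposition}\label{prop:res}
Let $r=2$, $\sigma=(\epsilon,-\epsilon)$ and $s=(e^{\eta\epsilon},e^{-\eta\epsilon})$ with $\eta\in\C$. Then $(q^{-d}c_+t,q^dc_-t;q,q)_\infty T_d$ has a removable singularity at $\epsilon=0$, for all $t\in\wC$.
\end{Proposition}

\begin{proof}
As in Step 5, we may assume that the masses are non-special at $\epsilon=0$. Call $j\in\Z$ the level of the two points $q^{\pm\epsilon+j+1/2}$. Write $T_d$ by \eqref{PH} as a sum over ordered tuples $(p_i)$, $(h_i)$. Repeated points may be allowed, since the rational function $Q$ vanishes when two $p_i$ or two $h_i$ coincide. Group the terms by the levels of the $p_i$ and $h_i$.

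Let $p,p'$ be the two points of level $j\ge0$. On this level $s_a=e^{\eta(\xi-j-1/2)}$. Hence $A(p)=\chi(p)/(p-p')$ and $A(p')=\chi(p')/(p'-p)$, with one function $\chi$ that is holomorphic in its argument and in $\epsilon$ near $(q^{j+1/2},0)$. The same holds for $B$. So each group is an iterated divided difference of a holomorphic function, and is holomorphic at $\epsilon=0$. For small $t$ the series converges absolutely and uniformly on a small circle around $\epsilon=0$. Cauchy's formula on this circle finishes the proof as in Step 5.
\end{proof}

\section{From Hankel determinants to bilinear equations}\label{s5}

In this section we prove one identity that contains all our bilinear equations. Put $v=1/x$. Each of the following \emph{elementary shifts} $E$ of the parameters multiplies $w(x)$ by a polynomial $L(v)$ of degree at most one:
\[
\begin{array}{c|cccc}
E&\text{identity}&V\colon t\mapsto t/q&\alpha_\nu\mapsto\alpha_\nu/q&(\beta_\nu,t)\mapsto(q\beta_\nu,t/q)\\ \hline
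L&1&v&1-q^{-1/2}\alpha_\nu v&v-q^{1/2}\beta_\nu
\end{array}
\]
For $L=c+ev$ and $L'=c'+e'v$ we write $[L,L']=ce'-ec'$.

\begin{Theorem}\label{thm:bil}
Let $E_1,\dots,E_4$ be elementary shifts, no two of which act on the same mass, and let $L_1,\dots,L_4$ be their polynomials. Then, as meromorphic functions on $\wC$,
\begin{multline}\label{master}
(E_1E_4T_d)(E_2E_3T_d)-(E_1E_3T_d)(E_2E_4T_d)\\
=[L_1,L_2][L_3,L_4]\,(VT_{d+1})(V^{-1}E_1E_2E_3E_4T_{d-1}).
\end{multline}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:an} we may assume that $t$ is small and the masses are non-special, and we may rearrange all sums. Put $\kappa=[L_1,L_2][L_3,L_4]$.

The weight $W(S)$ is a power of $t$ times separate factors for the individual masses. So $E_j$ multiplies $W(S)$ by a factor $\Lambda_j(S)$, and composite shifts multiply it by the product of these factors. By \eqref{mult}, $\Lambda_j(S\cup\{x\})=L_j(1/x)\Lambda_j(S)$. The same is true for $V$.

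Each of the three products in \eqref{master} is a sum over pairs $(S,S')$ of total charge $2d$. Fix $I=S\cap S'$ and the finite set $Y=(S\cup S')\setminus I$. Then $|Y|=2m$, where $d-m$ is the charge of $I$. We have $S=I\cup J$ and $S'=I\cup J'$ with $Y=J\sqcup J'$. On the left of \eqref{master}, $|J|=m$; on the right, $|J|=m+1$. We prove the identity for each $(I,Y)$ separately. For $m=0$ both sides vanish, so let $m\ge1$.

With $U=X\setminus(I\cup Y)$, Proposition \ref{prop:maya} gives
\[
W(S)W(S')=W(I)^2\prod_Yw,\qquad D(S)D(S')=\br IU^2\br IY\br YU\cdot\br J{J'}\br{J'}J.
\]
Let $\Delta(J)$ be the Vandermonde determinant of the numbers $v_x=1/x$, $x\in J$. Then
\[
\frac1{\br J{J'}\br{J'}J}=(-1)^{|J||J'|}\,\frac{\Delta(J)^2\Delta(J')^2}{\Delta(Y)^2}\prod_Jv^{|J'|}\prod_{J'}v^{|J|}.
\]
On the right of \eqref{master}, $V$ and $V^{-1}$ contribute $\prod_Jv\prod_{J'}v^{-1}$. So the powers of $v$ combine to $\prod_Yv^m$ in all three products. The sign is $(-1)^m$ on the left and $-(-1)^m$ on the right. The factor $\prod_j\Lambda_j(I)$ is common. After removing the common factors, we have to prove
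\begin{multline}\label{fibre}
\sum_{|J|=m}\Delta(J)^2\Delta(J')^2\Bigl(\prod_JL_1L_3\prod_{J'}L_2L_4-\prod_JL_1L_4\prod_{J'}L_2L_3\Bigr)\\
=\kappa\sum_{|J|=m+1}\Delta(J)^2\Delta(J')^2\prod_{J'}L_1L_2L_3L_4.
\end{multline}

Introduce indeterminates $u_x$, $x\in Y$, and the Hankel determinants
\[
H_m[\varphi]=\det\Bigl(\sum_{x\in Y}u_x\varphi(v_x)v_x^{i+j}\Bigr)_{0\le i,j<m}=\sum_{J\subset Y,\ |J|=m}\Delta(J)^2\prod_{x\in J}u_x\varphi(v_x).
\]
The second equality is the Cauchy--Binet formula. Equation \eqref{fibre} is the coefficient of $\prod_Yu_x$ in
\begin{equation}\label{hankel}
H_m[L_1L_3]H_m[L_2L_4]-H_m[L_1L_4]H_m[L_2L_3]=\kappa\,H_{m+1}[1]\,H_{m-1}[L_1L_2L_3L_4].
\end{equation}
To prove \eqref{hankel}, consider the matrix
\[
\Bigl(\sum_{x\in Y}u_x\bigl(L_1^{m-i}L_2^i\,L_3^{m-j}L_4^j\bigr)(v_x)\Bigr)_{0\le i,j\le m}.
\]
The polynomials $L_1^{m-i}L_2^i$ have determinant $[L_1,L_2]^{m(m+1)/2}$ with respect to $1,v,\dots,v^m$. So the matrix has determinant $\kappa^{m(m+1)/2}H_{m+1}[1]$. Deleting the first or last row and the first or last column gives $\kappa^{m(m-1)/2}$ times the four determinants on the left of \eqref{hankel}. Deleting both rows and both columns gives $\kappa^{(m-1)(m-2)/2}H_{m-1}[L_1L_2L_3L_4]$. The Desnanot--Jacobi identity is therefore \eqref{hankel} multiplied by $\kappa^{m(m-1)}$. Since \eqref{hankel} is polynomial in the coefficients of the $L_j$, it also holds for $\kappa=0$.
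\end{proof}

\begin{Corollary}
Let $\alpha=\beta=0$, $|k|\le r$, $\sum\sigma_a=0$, and $s_a=e^{\eta_a}$ with $\sum\eta_a=0$. For $j\in\Z/r\Z$ put $\tau_j(t)=\sum_\Lambda e^{(\eta,\Lambda)}F(0,0\,|\,\sigma+\Lambda,t)$, where $\Lambda$ runs over the vectors $n-\frac jr\mathbf 1$ with $n\in\Z^r$, $\sum n_a=j$. Then
\[
\tau_j(qt)\tau_j(t/q)=\tau_j(t)^2-t^{1/r}\tau_{j+1}(q^{k/r}t)\,\tau_{j-1}(q^{-k/r}t).
\]
\end{Corollary}

\begin{proof}
Taking $E_1=E_3=1$ and $E_2=E_4=V$ gives $\ov{T_j}\,\ul{T_j}=T_j^2-T_{j+1}T_{j-1}$. By \eqref{transl}, $T_j(t)=t^{j^2/(2r)}q^{kj^3/(6r^2)}\tau_j(q^{kj/r}t)$. Substitute this and replace $t$ by $q^{-kj/r}t$.
\end{proof}

Up to the sign of $t^{1/r}$, this is the equation attached to the polygon $Y^{r,k}$ in \cite{BGM}.

From now on $r=2$, and $s$, $\sigma$ are scalars. Write $\cT(\alpha,\beta\,|\,\sigma,t)$ for $T_0$ at $(s,1)$, $(\sigma,-\sigma)$. Define functions of $t$ by
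\begin{alignat*}{2}
\cT_{1,2}&=\cT\bigl((q^{\pm1/2}\alpha_1,q^{\mp1/2}\alpha_2),\beta\,|\,\sigma,t\bigr),\qquad&
\cT_{3,4}&=\cT\bigl(\alpha,(q^{\pm1/2}\beta_1,q^{\mp1/2}\beta_2)\,|\,\sigma\pm\half,t\bigr),\\
\cT_{5,6}&=\cT\bigl(q^{\pm1/2}\alpha,\beta\,|\,\sigma,t\bigr),&
\cT_{7,8}&=\cT\bigl(\alpha,q^{\pm1/2}\beta\,|\,\sigma\pm\half,t\bigr).
\end{alignat*}

\begin{Corollary}\label{cor:two}
For $i,j\in\{0,1\}$, with the convention $0^0=1$, we have
\begin{align}
&\cT_1(q^{-i}t)\cT_2(q^{-j}t)-\cT_5(q^{-i-j}t)\cT_6(t)\notag\\
&\qquad=\alpha_1^{1-i}\alpha_2^{1-j}q^{-(i+j)/4}t^{1/2}\,\cT_7(q^{k/2-1}t)\,\cT_8(q^{1-i-j-k/2}t),\label{I}\\
&\cT_3(q^{-i}t)\cT_4(q^{-j}t)-\cT_7(q^{-i-j}t)\cT_8(t)\notag\\
&\qquad=\beta_1^{1-i}\beta_2^{1-j}q^{-(i+j)/4}t^{1/2}\,\cT_5(q^{-k/2-1}t)\,\cT_6(q^{1-i-j+k/2}t).\label{II}
\end{align}
\end{Corollary}

\begin{proof}
By \eqref{transl}, at $(s,1)$ and $(\sigma,-\sigma)$ we have
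\begin{equation}\label{Tpm}
T_{\pm1}=s^{\pm1}t^{1/4}q^{\pm k/24}\,\cT\bigl(q^{\mp1/2}\alpha,q^{\pm1/2}\beta\,|\,\sigma\pm\half,q^{\pm k/2}t\bigr).
\end{equation}
Apply Theorem \ref{thm:bil} with $d=0$ at the masses $(q^{1/2}\alpha,\beta)$. Take $E_1=V^i$ and $E_3=V^j$, and let $E_2$, $E_4$ be the shifts of $\alpha_1$, $\alpha_2$. Then $L_2=1-\alpha_1v$ and $L_4=1-\alpha_2v$, so $\kappa=\alpha_1^{1-i}\alpha_2^{1-j}$. With \eqref{Tpm} this gives \eqref{I}.

By \eqref{Nprod}, $N_{\lambda,\mu}=N_{\mu',\lambda'}$. The substitution $(\lambda_1,\lambda_2)\mapsto(\lambda_2',\lambda_1')$ inverts every $x_\square$. It therefore shows that $\cT$ is invariant under $(k,\alpha,\beta)\mapsto(-k,\beta,\alpha)$. Moreover $\cT(\sigma+1)=s^{-1}\cT(\sigma)$. Hence the replacement $(k,\alpha,\beta,\sigma)\mapsto(-k,\beta,\alpha,\sigma+\frac12)$ sends
\[
(\cT_1,\cT_2,\cT_5,\cT_6,\cT_7,\cT_8)\quad\text{to}\quad(\cT_3,s^{-1}\cT_4,\cT_7,s^{-1}\cT_8,s^{-1}\cT_5,\cT_6).
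\]
It turns \eqref{I} into \eqref{II}.
\end{proof}

\section{From rank two to $q$-$\mathrm{P_{VI}}$}\label{s6}

In this section we take
\[
k=0,\qquad\alpha=(q^{\theta_\infty-\theta_1},q^{-\theta_\infty-\theta_1}),\qquad\beta=(q^{\theta_0-\theta_t},q^{-\theta_0-\theta_t}),
\]
and $\tau_1,\dots,\tau_8$ are the functions of Conjecture \ref{cVI}.

\begin{Theorem}\label{thm:VI}
Let $\theta_0,\theta_t,\theta_1,\theta_\infty\in\C$, $s\in\C^\times$ and $q^{2\sigma}\notin q^\Z$.
\begin{enumerate}
\item The series $\tau^\VI$ converges absolutely for $|t|<R=\min(|q^{2\theta_1-1}|,|q^{2\theta_t-1}|)$. The function $(q^{1-2\theta_1}t,q^{1-2\theta_t}t;q,q)_\infty\tau^\VI$ extends holomorphically to $\wC$. For generic $\theta$, the radius of convergence of $Z_\VI$ is exactly $R$, and $Z_\VI$ has poles of order $l+1$ at $q^{2\theta_1-1-l}$ and $q^{2\theta_t-1-l}$ for all $l\ge0$.
\item The equations \eqref{6a}--\eqref{6h} hold on $\wC$. Thus Conjecture \ref{cVI} is true.
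\item If no $\tau_i$ vanishes identically, then
\[
y=q^{-2\theta_1-1}t\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad z=-q^{\theta_t-\theta_1-1}t\,\frac{\ul{\tau_7}\tau_8}{\ul{\tau_5}\tau_6}
\]
is a meromorphic solution of \eqref{PVI} on $\wC$, with
\begin{gather*}
a_1=a_4=q^{-2\theta_1-1},\qquad a_2=q^{-2\theta_t-2\theta_1-1},\qquad a_3=q^{-1},\\
b_1=q^{-\theta_0-\theta_t-\theta_1},\qquad b_2=q^{\theta_0-\theta_t-\theta_1},\qquad b_3=q^{\theta_\infty-1/2},\qquad b_4=q^{-\theta_\infty-1/2}.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{Nempty}, $Z_\VI=Z$. Write each factor of $C_\VI$ as $G_q(1+u)$. The sum of the $u$ in the numerator minus that in the denominator is $-4\theta_1-4\theta_t$. The corresponding sum of the $u^2$ is $4(\theta_0^2+\theta_t^2+\theta_1^2+\theta_\infty^2)$. Neither depends on $\sigma$. Hence, with $\Theta=\theta_t^2+\theta_0^2$,
\[
\tau^\VI=\gamma\,t^{-\Theta}\,\cT,\qquad\gamma=e^{\text{(affine function of }\theta)}(1-q)^{-2(\theta_0^2+\theta_t^2+\theta_1^2+\theta_\infty^2)}.
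\]
Since $c_+=q^{1-2\theta_1}$ and $c_-=q^{1-2\theta_t}$, part (1) follows from Theorem \ref{thm:an} and Proposition \ref{prop:sharp}.

For (2), we have $\tau_i=\gamma_it^{-\Theta-e_i}\cT_i$ with $\gamma_1\gamma_2=\gamma_3\gamma_4=\gamma_5\gamma_6=\gamma_7\gamma_8$ and
\begin{equation}\label{ei}
e_1=e_2=e_5=e_6=0,\qquad e_{3,4}=\tfrac14\pm\theta_0,\qquad e_{7,8}=\tfrac14\mp\theta_t.
\end{equation}
In every term of \eqref{I} and \eqref{II}, the product of the two arguments is $q^{-i-j}t^2$. So we may replace $\cT_i(t)$ by $t^{e_i}\tau_i(t)$ in these equations. For $(i,j)=(1,0)$ and $(0,1)$, equation \eqref{I} becomes \eqref{6e} and \eqref{6f}, and \eqref{II} becomes \eqref{6g} and \eqref{6h}. The case $(0,0)$, and the case $(1,1)$ with $t$ replaced by $qt$, give
\begin{alignat*}{2}
\tau_1\tau_2&=\tau_5\tau_6+q^{2\theta_t-2\theta_1}t\,\ul{\tau_7}\,\ov{\tau_8},\qquad&\tau_3\tau_4&=\tau_5\tau_6+q^{2\theta_t}\ul{\tau_7}\,\ov{\tau_8},\\
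\tau_1\tau_2&=\ul{\tau_5}\,\ov{\tau_6}+t\,\tau_7\tau_8,&\tau_3\tau_4&=q^{-2\theta_t}\ul{\tau_5}\,\ov{\tau_6}+\tau_7\tau_8.
\end{alignat*}
Eliminating either product on the right from the first line yields \eqref{6a} and \eqref{6c}. The second line yields \eqref{6b} and \eqref{6d} in the same way.

For (3), the eight bilinear equations say that
\begin{alignat*}{2}
y-a_3&=-a_3(1-q^{-2\theta_1}t)\frac{\tau_5\tau_6}{\tau_1\tau_2},\qquad&y-a_1t&=a_1q^{2\theta_t}t(1-q^{-2\theta_1}t)\frac{\ul{\tau_7}\,\ov{\tau_8}}{\tau_1\tau_2},\\
y-a_4&=-a_4(1-q^{-2\theta_t}t)\frac{\ul{\tau_5}\,\ov{\tau_6}}{\tau_1\tau_2},&y-a_2t&=a_1t(1-q^{-2\theta_t}t)\frac{\tau_7\tau_8}{\tau_1\tau_2},\\
\ov z-b_3&=-b_3\frac{\tau_1\ov{\tau_2}}{\tau_5\ov{\tau_6}},&\ov z-b_1t&=-b_1q^{\theta_t}t\frac{\tau_3\ov{\tau_4}}{\tau_5\ov{\tau_6}},\\
\ov z-b_4&=-b_4\frac{\ov{\tau_1}\tau_2}{\tau_5\ov{\tau_6}},&\ov z-b_2t&=-b_2q^{\theta_t}t\frac{\ov{\tau_3}\tau_4}{\tau_5\ov{\tau_6}}.
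\end{alignat*}
So both sides of the first and of the second equation in \eqref{PVI} equal, respectively,
\[
q^{1-2\theta_1}t^2\frac{\tau_3\tau_4\ov{\tau_3}\,\ov{\tau_4}}{\tau_1\tau_2\ov{\tau_1}\,\ov{\tau_2}}\qquad\text{and}\qquad q^{2\theta_t-2\theta_1}t^2\frac{\ul{\tau_7}\tau_7\tau_8\ov{\tau_8}}{\ul{\tau_5}\tau_5\tau_6\ov{\tau_6}}.\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:nz}
The hypothesis in (3) holds whenever none of the coefficients $C_\VI$ in the $\tau_i$ vanishes. Indeed, among the exponents $(\sigma+n)^2+|\lambda_+|+|\lambda_-|$ at most two have the smallest real part. They come from empty partitions, and they are distinct because $2\sigma\notin\Z$. By absolute convergence, these terms dominate as $\log t\to-\infty$.

For $q^{2\theta_\infty}\ne1$, equations \eqref{6e} and \eqref{6f} turn $z$ into
\[
z=\frac{\ul{\tau_1}\tau_2-\tau_1\ul{\tau_2}}{q^{1/2+\theta_\infty}\ul{\tau_1}\tau_2-q^{1/2-\theta_\infty}\tau_1\ul{\tau_2}}.
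\]
Thus the solution formula of \cite{JNS}, in the form recalled in \cite[Theorem 2.1]{MN}, holds without a convergence assumption.
\end{Remark}

\section{From rank two to $q$-$\mathrm{P_V}$}\label{s7}

In this section we take
\[
k=-1,\qquad\alpha=(q^{-\theta_*},0),\qquad\beta=(q^{\theta_0-\theta_t},q^{-\theta_0-\theta_t}),
\]
and $\tau_1,\dots,\tau_6$ are the functions of Conjecture \ref{cV}. No limit from $q$-$\mathrm{P_{VI}}$ is needed.

\begin{Theorem}\label{thm:V}
Let $\theta_0,\theta_t,\theta_*\in\C$, $s\in\C^\times$ and $q^{2\sigma}\notin q^\Z$.
\begin{enumerate}
\item The series $\tau^\V$ converges absolutely for $|t|<|q^{\theta_*-1}|$. The function $(q^{1-\theta_*}t;q,q)_\infty\tau^\V$ extends holomorphically to $\wC$.
\item The equations \eqref{5a}--\eqref{5f} hold on $\wC$. Thus Conjecture \ref{cV} is true.
\item If no $\tau_i$ vanishes identically, then
\[
y=q^{-\theta_*-1}\rho t\,\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad z=-q^{\theta_t-\theta_*/2-1}\rho t\,\frac{\ul{\tau_5}\tau_6}{\tau_1\ul{\tau_2}}
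\]
is a meromorphic solution of \eqref{PV} on $\wC$, with
\begin{gather*}
a_1=q^{-\theta_*-1},\qquad a_2=q^{-2\theta_t-\theta_*-1},\qquad a_3=q^{-1},\qquad a_4=q^{-3\theta_*/2-1/2},\\
b_1=q^{-\theta_0-\theta_t-\theta_*/2},\qquad b_2=q^{\theta_0-\theta_t-\theta_*/2},\qquad b_3=q^{-\theta_*/2-1/2}.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
Define $t'\in\wC$ by $\log t'=\log t+\log(1-q)-\log(q-1)$. Then $t'=-t$ as a complex number, and $(1-q)^{1/2}t^{1/2}=\rho\,t'^{1/2}$. By \eqref{Nempty}, $Z_\V[\sigma,t]=Z((\sigma,-\sigma),t')$. For the factors $G_q(1+u)$ of $C_\V$, the signed sum of the $u$ is independent of $\sigma$, and that of the $u^2$ is $2\theta_*^2+4\Theta-2\sigma^2$. Therefore
\[
\tau^\V(t)=\gamma\,t^{-\Theta}\,\cT(t'),\qquad\gamma=e^{\text{(affine function of }\theta)}(1-q)^{-\theta_*^2-2\Theta}.
\]
Here $c_+t'=q^{1-\theta_*}t$ and $c_-=0$, so Theorem \ref{thm:an} gives (1).

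Since $\alpha_2=0$, we have $\cT_5=\cT_1$ and $\cT_6=\cT_2$. With the exponents \eqref{ei},
\begin{gather*}
\tau_{1,2}=\gamma_{1,2}(q^{\mp1/2}t)^{-\Theta}\cT_{1,2}(q^{\mp1/2}t'),\\
\tau_{3,4}=\gamma_{3,4}t^{-\Theta-e_{3,4}}\cT_{3,4}(t'),\qquad\tau_{5,6}=\gamma_{5,6}t^{-\Theta-e_{7,8}}\cT_{7,8}(t'),
\end{gather*}
where $\gamma_1\gamma_2=(1-q)^{1/2}\gamma_3\gamma_4=(1-q)^{1/2}\gamma_5\gamma_6$. As before, the powers $-\Theta$ cancel in \eqref{I} and \eqref{II}.

Evaluate \eqref{I} with $j=1$ at $q^{1/2}t'$. For $i=1$ we obtain \eqref{5d}, and for $i=0$
\begin{equation}\label{Va}
\tau_1\tau_2=\ov{\tau_1}\,\ul{\tau_2}+q^{2\theta_t-\theta_*}\rho t\,\ul{\tau_5}\,\ov{\tau_6}.
\end{equation}
Equation \eqref{II} at $t'$ gives \eqref{5c}, \eqref{5e} and \eqref{5f} for $(i,j)=(0,0)$, $(1,0)$ and $(0,1)$. For $(1,1)$, evaluated at $qt'$, it gives
\begin{equation}\label{Vb}
\rho\,\tau_3\tau_4=\ov{\tau_1}\,\ul{\tau_2}+q^{2\theta_t}\rho\,\ul{\tau_5}\,\ov{\tau_6}.
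\end{equation}
Eliminating either product on the right from \eqref{Va} and \eqref{Vb} yields \eqref{5a} and \eqref{5b}. This proves (2).

The six equations say that
\begin{alignat*}{2}
y-a_3&=-a_3(1-q^{-\theta_*}t)\frac{\ov{\tau_1}\,\ul{\tau_2}}{\tau_1\tau_2},&\ov z-b_3&=-b_3\frac{\tau_1\ov{\tau_2}}{\ov{\tau_1}\tau_2},\\
y-a_1t&=a_1q^{2\theta_t}\rho t(1-q^{-\theta_*}t)\frac{\ul{\tau_5}\,\ov{\tau_6}}{\tau_1\tau_2},\qquad&\ov z-b_1t&=-b_1q^{\theta_t}\rho t\frac{\tau_3\ov{\tau_4}}{\ov{\tau_1}\tau_2},\\
y-a_2t&=a_1\rho t\frac{\tau_5\tau_6}{\tau_1\tau_2},&\ov z-b_2t&=-b_2q^{\theta_t}\rho t\frac{\ov{\tau_3}\tau_4}{\ov{\tau_1}\tau_2}.
\end{alignat*}
So both sides of the first and of the second equation in \eqref{PV} equal, respectively,
\[
q^{(1-\theta_*)/2}\rho^2t^2\frac{\tau_3\tau_4\ov{\tau_3}\,\ov{\tau_4}}{\tau_1\tau_2\ov{\tau_1}\,\ov{\tau_2}}\qquad\text{and}\qquad q^{2\theta_t-(1+\theta_*)/2}\rho^2t^2\frac{\ul{\tau_5}\tau_5\tau_6\ov{\tau_6}}{\tau_1\ov{\tau_1}\,\ul{\tau_2}\tau_2}.\qedhere
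\]
\end{proof}

The non-vanishing criterion of Remark \ref{rem:nz} applies here too. By \eqref{5d}, our $z$ is the function of \cite[Theorem 3.2]{MN}, so that theorem is now unconditional.

\begin{Remark}
Put $s=e^{2\eta\sigma}$. By Proposition \ref{prop:res} and \eqref{Tpm}, all the $\tau_i$ of Theorems \ref{thm:VI} and \ref{thm:V} have limits as $\sigma\to0$. These limits satisfy the same bilinear equations.
\end{Remark}

\begin{Remark}
Up to the sign of $t$, the instanton sums of \cite{MN} for $q$-$\mathrm{P_{III_1}}$, $q$-$\mathrm{P_{III_2}}$ and the two $q$-$\mathrm{P_{III_3}}$ equations are our $Z$ with $r=2$ and
\[
(k,m_\alpha,m_\beta)=(0,1,1),\quad(1,1,0),\quad(0,0,0),\quad(1,0,0).
\]
In each case $c_\pm=0$. By Theorem \ref{thm:an} these sums converge absolutely for all $t$. The case $(0,0,0)$ is due to \cite{BS}.
\end{Remark}

\end{document}
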